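\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{times}
\usepackage[margin=3cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\sh}{\operatorname{sh}}
\def\A{\mathbb{A}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{frontmatter}

\title{Ultra monochromatic sequences in free semigroups and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sequence in a finitely colored semigroup is ultra monochromatic if all products of distinct terms, taken in any order, have the same color. We construct a finite coloring of every free group for which all but a bounded number of the terms of any such sequence, finite or infinite, lie in one cyclic subgroup. The bound and the number of colors are absolute constants. Thus even the finite form of Hindman's theorem has no non-commutative analogue for products in arbitrary order. This answers a question of Bergelson and McCutcheon in the negative for free groups, and also for $SL_2(\ints)$ and surface groups. For infinite words we obtain a single finite coloring such that a word is ultimately periodic if and only if one of its suffixes has an ultra monochromatic factorization. This answers a question of de Luca and Zamboni.
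\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}

Fix an alphabet $\A$, of any cardinality. We write $\A^+$ for the free semigroup on $\A$, viewed inside the free group on $\A$, and $\A^\omega$ for the set of right infinite words. An infinite word is \emph{periodic} if it has the form $u^\omega=uuu\cdots$, and \emph{ultimately periodic} if it has a periodic suffix. A \emph{finite coloring} of a set is a map from it to a finite set. We study the following notion, which de Luca and Zamboni \cite{DZ} introduced for factorizations of infinite words.

\begin{defn}
Let $\varphi$ be a finite coloring of a semigroup $S$ and let $(V_i)$ be a finite or infinite sequence in $S$.
\begin{itemize}
\item A \emph{permuted product} of $(V_i)$ is a product $V_{i_1}V_{i_2}\cdots V_{i_j}$, where $j\geq 1$ and the indices are distinct but in any order.
\item A \emph{condensation} of $(V_i)$ is a sequence of permuted products whose sets of indices are pairwise disjoint.
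\item The sequence is $\varphi$-\emph{ultra monochromatic} if all its permuted products have the same color. A factorization $x=V_0V_1V_2\cdots$ of $x\in\A^\omega$ is $\varphi$-\emph{ultra monochromatic} if its sequence of blocks is.
\end{itemize}
\end{defn}

Condensations of an ultra monochromatic sequence are again ultra monochromatic. Two examples show what is at stake.

Hindman's theorem \cite{H} says that every finite coloring of the positive integers admits an infinite sequence whose finite sums of distinct terms all have one color. Applied to $n\mapsto\varphi(u^n)$, it gives an infinite ultra monochromatic sequence of powers of any prescribed element $u$. In particular, a periodic word has a $\varphi$-ultra monochromatic factorization for every $\varphi$, as observed in \cite{DZ}. The terms of these sequences commute.

If we only ask for products in increasing order of the indices, commutativity is not needed. Apply the finite unions form of Hindman's theorem to the words $01,001,0001,\ldots$. For any finite coloring of $\{0,1\}^+$, it gives infinitely many pairwise non-commuting words whose increasing products have one color.

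The problem is whether one can have arbitrary orders and non-commuting terms at once. It has been raised both for words and for groups. For $x\in\A^\omega$, let $\Omega(x)$ be the set of infinite words all of whose factors occur in $x$. Recall that $x$ is \emph{uniformly recurrent} if each of its factors occurs in it with bounded gaps.

\begin{question}[{\cite[Question 3]{DZ}}]\label{q:words}
Must a uniformly recurrent word $x$ be periodic if, for every finite coloring $\varphi$ of $\A^+$, some member of $\Omega(x)$ has a $\varphi$-ultra monochromatic factorization?
\end{question}

Power free Sturmian words are treated in \cite{DZ}. Wojcik and Zamboni \cite{WZ} later proved that for each non-periodic word there is a $2$-coloring under which no factorization of it has all blocks of one color. Ivan, Leader and Zamboni \cite{ILZ} proved that for each word which is not ultimately periodic there is a finite coloring under which no factorization of a suffix has all increasing products of one color. These colorings depend on the word, and the proofs use infinitely many blocks. Neither result answers Question~\ref{q:words}: over a finite alphabet, some member of $\Omega(x)$ always has a factorization with monochromatic increasing products \cite[Proposition 2]{W}.

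The question for groups concerns finite sequences. A group is \emph{sufficiently non-commutative} if the elements with finite conjugacy class form a subgroup of infinite index. Non-abelian free groups are examples. We use the formulation given in \cite[Question 1.2]{Bo}.

\begin{question}[Bergelson and McCutcheon \cite{BM98}]\label{q:groups}
Given $k$ and a finite coloring of a sufficiently non-commutative group, are there $k$ elements whose permuted products are distinct and all of one color?
\end{question}

For $k=2$ one is looking for a monochromatic set $\{x,y,xy,yx\}$ with $xy\neq yx$. Bergelson and McCutcheon \cite{BM98,BM07} found such sets in the amenable case, and Sanders \cite{Sa} proved an analogue for finite groups. For larger $k$, Bowen \cite{Bo} obtained some of the required products in amenable groups. He singles out the free group of rank two as an open case.

We show that Question~\ref{q:groups} has a negative answer for free groups once $k$ is large enough. Up to boundedly many terms, the first example above is the only one that survives all colorings. A positive answer to Question~\ref{q:words} follows, with a coloring that does not depend on $x$. Section~\ref{s:main} states the main theorem and derives these consequences. Sections~\ref{s:cancel} to~\ref{s:tails} contain the lemmas, and Section~\ref{s:color} defines the coloring and completes the proof.

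The remainder of this section fixes notation and recalls standard facts. Throughout, $F$ is the free group of rank two, and $\Sigma$ is the set consisting of two free generators and their inverses. Elements of $F$ are identified with reduced words over $\Sigma$. Each $g\neq1$ has a unique reduced expression $g=ucu^{-1}$ with $c$ cyclically reduced, and we call $c$ the \emph{core} of $g$.

Positions in a word $w$ are numbered from $0$. We write $|w|$ for its length, $w^\sim$ for its reversal, and $w[i,j)$ for the factor occupying positions $i,\ldots,j-1$. The \emph{rotation of $w$ by $\delta\in\ints$} is the word of length $|w|$ that starts at position $\delta$ in the two-sided periodic word $\cdots www\cdots$. We order $\Sigma$ arbitrarily and let $<$ denote the lexicographic order on words.

Two non-empty words commute if and only if they are powers of the same primitive word. By the theorem of Fine and Wilf, a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$. See \cite{Lo} for both facts. In a free group, commutation is an equivalence relation on the non-trivial elements, and each class lies in a cyclic subgroup. Two non-commuting elements freely generate a free subgroup, and no non-trivial element is conjugate to its inverse. See \cite{LS}.

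\section{Main results}\label{s:main}

Everything rests on the following statement, which is proved in Section~\ref{s:color}.

\begin{thm}\label{t:main}
There exist an integer $k$ and a finite coloring $\varphi:F\to C$ such that no sequence of $k$ pairwise non-commuting elements of $F$ is $\varphi$-ultra monochromatic.
\end{thm}

Elements with distinct permuted products do not commute, so this answers Question~\ref{q:groups} in the negative for $F$. The theorem passes to many other groups. A group is \emph{fully residually free} if, for each finite set of its non-trivial elements, some homomorphism to $F$ kills none of them. Free groups of any rank and fundamental groups of closed orientable surfaces have this property (see \cite{CG}).

\begin{cor}\label{c:groups}
Let $k$ and $C$ be as in Theorem~\ref{t:main}. If a group $G$ has a fully residually free subgroup of finite index, then $G$ has a finite coloring with no ultra monochromatic sequence of $k$ pairwise non-commuting elements. If $G$ itself is fully residually free, then $|C|$ colors suffice.
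\end{cor}

\begin{proof}
Suppose first that $G$ is fully residually free. Given a finite set $E\subseteq G$, choose a homomorphism $\pi:G\to F$ that kills no non-trivial commutator of two elements of $E$. Under $\varphi\circ\pi$, no $k$ pairwise non-commuting elements of $E$ form an ultra monochromatic sequence. By compactness of $C^G$, one coloring works for all $E$.

In general $G$ has a fully residually free normal subgroup $N$ of finite index. Color $N$ as above and give each other coset its own new color. If $x$, $y$ and $xy$ have one color, they lie in one coset, and this coset must be $N$.
\end{proof}

The corollary applies to $SL_2(\ints)$ and to the fundamental group of every closed hyperbolic surface. In free groups we get the following description of ultra monochromatic sequences.

\begin{thm}\label{t:structure}
There are absolute constants $r$ and $K$ with the following property. Every free group has a coloring $\varphi$ with at most $r$ colors such that, in any finite or infinite $\varphi$-ultra monochromatic sequence, all but at most $K$ of the terms lie in one cyclic subgroup.
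\end{thm}

\begin{proof}
Take the coloring of Corollary~\ref{c:groups} and give the identity a new color. Consider an ultra monochromatic sequence. We may assume that its terms are non-trivial. They fall into fewer than $k$ commutation classes.

Suppose that two classes each contain at least $k(k+1)$ terms. Then there are non-commuting $u$ and $v$ such that at least $k(k+1)/2$ terms are positive powers of $u$, and as many are positive powers of $v$. Sort these powers of $u$ by exponent and multiply them in consecutive groups of $1,2,\ldots,k$ terms. This gives $u^{n_1},\ldots,u^{n_k}$ with $0<n_1<\cdots<n_k$. Pick $k$ terms $v^{m_1},\ldots,v^{m_k}$ with $m_i>0$. Since $u$ and $v$ generate a free group freely, the elements $u^{n_i}v^{m_i}$ are pairwise non-commuting. They form a condensation of the sequence, which is a contradiction. Hence $K=k^3$ works.
\end{proof}

\begin{cor}\label{c:words}
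Let $\varphi$ be the restriction to $\A^+$ of the coloring of Theorem~\ref{t:structure}. For every $x\in\A^\omega$ the following hold.
\begin{enumerate}
\item Some suffix of $x$ has a $\varphi$-ultra monochromatic factorization if and only if $x$ is ultimately periodic.
\item Some member of $\Omega(x)$ has a $\varphi$-ultra monochromatic factorization if and only if $\Omega(x)$ contains a periodic word.
\end{enumerate}
In particular, the answer to Question~\ref{q:words} is yes.
\end{cor}

\begin{proof}
In a $\varphi$-ultra monochromatic factorization, all but at most $K$ blocks commute with each other and so are powers of one word. The factorized word is therefore ultimately periodic. Conversely, periodic words have such factorizations by Hindman's theorem. This proves (1), and also (2), because $\Omega(x)$ is closed under taking suffixes. Finally, if $x$ is uniformly recurrent and $u^\omega\in\Omega(x)$, then every factor of $x$ occurs in $u^\omega$, so $x$ is periodic.
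\end{proof}

Our value of $k$ and our number of colors are very large. In particular, Theorem~\ref{t:main} says nothing about the pattern $\{x,y,xy,yx\}$. The proof also makes essential use of reduced words. This leaves two natural problems.

\begin{question}
What is the least $k$ for which Theorem~\ref{t:main} holds? Does it remain true, for some $k$, in every torsion-free hyperbolic group?
\end{question}

Here is an outline of the proof of Theorem~\ref{t:main}. We define finitely many real functions $\theta$ on words, and color an element by the approximate values modulo $2$ of these functions on its core. From any long sequence of non-commuting elements we then build $2^{15}$ permuted products on which an alternating sum of one of the functions is close to $1$. They cannot all have the same color.

The cores of these products are two rotations of each of $2^{14}$ cyclic words. The cyclic words have seven widely separated \emph{sites}, and on each side of each site one of two words is placed. At the first site the two sides are separated by a fixed word $X$, and the two rotations start near the two ends of $X$. The function $\theta$ counts, at all scales, $7$-tuples of windows whose contents are in a prescribed lexicographic order. Alternating over the fourteen choices cancels the scales much smaller than $|X|$, because one window has to reach across $X$. Subtracting the two rotations damps the scales much larger than $|X|$. At the scale of $X$ exactly one term survives.

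Several ingredients are adapted from earlier work. Coloring by a real function that satisfies an inhomogeneous linear relation goes back to Euclidean Ramsey theory \cite{EGMRSS} and to Straus \cite{St}. Geometric damping along lacunary scales appears in Katznelson's colorings of Cayley graphs \cite{Ka}. Lexicographic comparison underlies the coloring in \cite{WZ}, and marking a position by a locally least factor is the idea behind minimizers in string algorithms \cite{RHHMY}.

\section{Removing cancellation}\label{s:cancel}

Call non-trivial elements of $F$ \emph{aligned} if there is a letter $\sigma\in\Sigma$ such that all of them begin with $\sigma$ and none ends with $\sigma^{-1}$. A product of aligned elements is just their concatenation, and it is cyclically reduced.

We use the Cayley tree of $F$, whose edges join $g$ to $g\sigma$ for $\sigma\in\Sigma$. If $g=ucu^{-1}$ has core $c$, the \emph{axis} of $g$ is the line through the vertices $uc^j$, $j\in\ints$, directed by increasing $j$. Conjugating $g$ by $h$ translates its axis by $h$. The stabilizer of an end of the tree is cyclic, so the axes of non-commuting elements have no common end.

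\begin{lemma}\label{l:align}
Let $n\geq1$ and $k=8n^2+12n$. Every sequence of $k$ pairwise non-commuting elements of $F$ has a condensation $hy_1h^{-1},\ldots,hy_nh^{-1}$ in which $h\in F$ and the $y_i$ are aligned and pairwise non-commuting.
\end{lemma}

\begin{proof}
We are free to conjugate all terms by one element, so any given directed edge may be assumed to go from $1$ to a letter $\sigma$. An element whose axis runs through this edge in this direction begins with $\sigma$ and does not end with $\sigma^{-1}$. Hence we are done if some edge lies on $2n$ of the axes. Assume that every edge lies on fewer than $2n$.

The axes have $2k$ distinct ends, and some edge has at least $k/2$ of them on each side. Otherwise, direct each edge towards its side with more than $3k/2$ of these ends. Every vertex has degree four and therefore has an outgoing edge. Following outgoing edges gives a ray with at least two of the $2k$ ends beyond each of its edges, which is impossible.

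Let such an edge go from $1$ to $\sigma$. On each side of it lie at least $k/4-n=n(2n+2)$ entire axes. Let $\mathcal X$ be the set of terms whose axis lies on the side of $\sigma$, and $\mathcal X'$ the set of terms whose axis lies on the side of $1$. Members of $\mathcal X$ begin with $\sigma$ and end with $\sigma^{-1}$, while members of $\mathcal X'$ do neither. So the products $xx'$ with $x\in\mathcal X$ and $x'\in\mathcal X'$ involve no cancellation and are aligned.

Fix one such product $y$ and fix $x'\in\mathcal X'$. We show that $xx'$ commutes with $y$ for at most $2n+1$ elements $x\in\mathcal X$. Let $c$ be the primitive word of which $y$ is a power. If $xx'$ commutes with $y$, then $x=c^jt$, where $j\geq0$ and $t$ is the proper prefix of $c$ with $|t|\equiv-|x'|\pmod{|c|}$. Write $x=udu^{-1}$, where $d$ is the core. If $|u|\geq|c|$, then $c^{-1}$ is a factor of $c^\omega$ and hence a conjugate of $c$, which is impossible. So $|u|<|c|$. The axis of $x$ contains the path from $1$ to $x$, apart from its first and last $|u|$ edges. If $j\geq2$, it therefore contains the edge from $c$ to $c\sigma$. This happens for fewer than $2n$ elements $x$, and the values $j=0,1$ account for at most two more.

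Now take distinct $x_1',\ldots,x_n'\in\mathcal X'$. Choose distinct $x_1,\ldots,x_n\in\mathcal X$ in turn so that $y_i=x_ix_i'$ commutes with no earlier $y_j$. At each step at most $(n-1)(2n+2)$ elements are excluded, so this is possible.
\end{proof}

The conjugator $h$ rotates the core. The next lemma controls this rotation.

\begin{lemma}\label{l:core}
Let $G$ and $H$ be non-empty reduced words, and let $h\in F$ be such that $h^{-1}$ begins neither with $G$ nor with $H^{-1}$. There is an integer $\delta$ with $-|H|<\delta<|G|$ such that, for every cyclically reduced word $w$ with prefix $G$ and suffix $H$, the core of $hwh^{-1}$ is the rotation of $w$ by $\delta$.
\end{lemma}

\begin{proof}
Let $q$ be the longest common prefix of $h^{-1}$ and $G$, and let $q'$ be that of $h^{-1}$ and $H^{-1}$. If a word $w$ as in the statement exists, then $G$ and $H^{-1}$ begin with different letters, so $q$ or $q'$ is empty. If $q'$ is empty, write $h^{-1}=qu$ and $w=qw'$. Then $hwh^{-1}=u^{-1}(w'q)u$, and this expression is reduced, so $\delta=|q|$ works. If $q$ is empty, write $h^{-1}=q'u$ and $w=w'q'^{-1}$. Then $hwh^{-1}=u^{-1}(q'^{-1}w')u$, which is reduced, and $\delta=-|q'|$ works.
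\end{proof}

\section{Choosing an origin}\label{s:origin}

In this section and the next we work with arbitrary words over $\Sigma$. Our first aim is to mark a position in a word in such a way that the mark does not move when the two ends of the word are altered.

\begin{defn}
Let $r\geq1$ be an integer. A position $t$ of a word $w$ is \emph{$r$-sharp} if $r\leq t\leq|w|-2r$ and, for all $1\leq d\leq r$,
\[
w[t,t+d)<w[t-d,t)\qquad\text{and}\qquad w[t,t+d)\leq w[t+d,t+2d).
\]
We let $\sh(w)$ be the largest $r$ for which $w$ has an $r$-sharp position, and put $\sh(w)=0$ if there is none.
\end{defn}

An $r$-sharp position is $r'$-sharp for $1\leq r'\leq r$. Two $r$-sharp positions $t<t'$ are more than $r$ apart, since otherwise $d=t'-t$ would give $w[t,t')\leq w[t',t'+d)<w[t,t')$.

\begin{lemma}\label{l:sharp}
If $X_1,\ldots,X_6$ are pairwise non-commuting words of length at least $2r$, then one of their permuted products has an $r$-sharp position.
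\end{lemma}

\begin{proof}
Let $\mu$ be the least word of length $2r$ that occurs in a permuted product. It occurs in a product of two of the words, say in $X_4X_5$. Let $w$ be either of
\[
X_1X_2X_3X_4X_5X_6\qquad\text{and}\qquad X_1X_3X_2X_4X_5X_6 .
\]
Both words have an occurrence of $\mu$ at the same position $t_0$, lying inside $X_4X_5$. Suppose that neither has an $r$-sharp position.

Let $\mu$ occur in $w$ at a position $t$ with $r\leq t\leq t_0$. We show that it also occurs at $t-d$ for some $1\leq d\leq r$. For every such $d$, the factors of length $2r$ at $t-d$ and at $t+d$ are at least $\mu$. Hence $w[t,t+d)$ is at most $w[t-d,t)$ and at most $w[t+d,t+2d)$. As $t$ is not $r$-sharp, we have $w[t-d,t)=w[t,t+d)$ for some $d$. For this $d$, comparing $\mu$ with the factor at $t-d$ gives
\[
w[t+d,t+2r)\leq w[t,t+2r-d),
\]
and comparing $\mu$ with the factor at $t+d$ gives the reverse inequality. So equality holds, and $\mu$ occurs at $t-d$.

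Starting from $t_0$, we thus find a chain of occurrences of $\mu$, with steps at most $r$, that reaches a position smaller than $r$. Each step is a period of $\mu$. By the theorem of Fine and Wilf, it is a multiple of the least period $p$ of $\mu$. Hence $w[r,t_0+2r)$ has period $p$, and it is determined by $\mu$ and $t_0$. It is therefore the same for both choices of $w$. This gives $X_2X_3=X_3X_2$, a contradiction.
\end{proof}

\begin{lemma}\label{l:origin}
There are four maps $o:\Sigma^+\to\nats$, each satisfying $0\leq o(w)<|w|$, with the following property. Let $\Gamma\geq1$ be an integer and let $Y$ be a word with $\sh(Y)\geq1000\,\Gamma$. Then for one of the four maps there is a position $t$ of $Y$ such that
\[
o(\alpha Y\beta)=|\alpha|+t\qquad\text{whenever }|\alpha|,|\beta|\leq\Gamma .
\]
\end{lemma}

\begin{proof}
The maps are indexed by $i\in\{1,2\}$ and $j\in\{4,5\}$. Given $w$, let $r$ be the largest number of the form $i\cdot4^m$, $m\geq0$, that does not exceed $\sh(w)/10$. Let $o(w)$ be the least $r$-sharp position of $w$ that is at least $jr/2$. If $r$ or this position does not exist, put $o(w)=0$.

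Let $s=\sh(Y)$, and let $w=\alpha Y\beta$ with $|\alpha|,|\beta|\leq\Gamma$. An $r'$-sharp position of $w$ with $r'>\Gamma$ gives an $(r'-\Gamma)$-sharp position of $Y$. Therefore $s\leq\sh(w)\leq s+\Gamma$. The interval $[s/10,(s+\Gamma)/10]$ contains at most one power of $2$, so we can choose $i$ such that it contains no number $i\cdot4^m$. Then $r$ is the same for all these words $w$, and $25\,\Gamma<r\leq s/10$.

The two disjoint intervals $[jr/2-\Gamma,\,jr/2]$, $j\in\{4,5\}$, lie within an interval of length $r$. So we can choose $j$ such that the corresponding interval contains no $r$-sharp position of $Y$. Let $t$ be the least $r$-sharp position of $Y$ with $t\geq jr/2$. It exists because an $s$-sharp position of $Y$ is at least $s\geq10r$.

If $jr/2\leq p\leq|\alpha|+t$, then the factor $w[p-r,p+2r)$ lies inside $Y$. So $p$ is $r$-sharp in $w$ exactly when $p-|\alpha|$ is $r$-sharp in $Y$. By the choice of $j$ and $t$, this happens only for $p=|\alpha|+t$.
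\end{proof}

\section{Comparing tails}\label{s:tails}

Our coloring will compare the endings of different blocks while knowing their locations only approximately. This section shows how to do so consistently. Fix an integer $\ell\geq1$. Given words $s_1,\ldots,s_n$ of length at least $101\ell$, we write $f_a(q)$ for the suffix of $s_a$ of length $100\ell-q$, where $0\leq q\leq90\ell$.

\begin{defn}
The words $s_1,\ldots,s_n$ are \emph{$\ell$-separated} if $f_a(q)$ is a prefix of $f_c(q')$ only when $(a,q)=(c,q')$.
\end{defn}

In that case the words $f_a(q)$ are distinct, and appending letters to them does not change their lexicographic order.

\begin{lemma}\label{l:separate}
For every $n$ there is an $m$, independent of $\ell$, with the following property. Let $L_1,\ldots,L_n$ be words of length at least $101\ell$, and let $z_1,\ldots,z_m$ be pairwise non-commuting words of total length at most $\ell$. Then $(z_i)$ has a condensation $Z_1,\ldots,Z_n$ such that $L_1Z_1,\ldots,L_nZ_n$ are $\ell$-separated.
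\end{lemma}

\begin{proof}
Choose $b$ with $2^b>100n^2$ and let $m=2n(b+1)$. Allot to each index $a$ its own $b+1$ pairs $\{z,z'\}$. Each pair offers two distinct words of the same length, namely $zz'$ and $z'z$.

From the first pair allotted to $a$, choose a word $B_a$ such that the suffix $e_a$ of length $5\ell$ of $L_aB_a$ has no period at most $\ell$. This is possible because the two candidates for $e_a$ are distinct and share their first $4\ell$ letters. If both had periods at most $\ell$, the theorem of Fine and Wilf would give them a common period at most $\ell$, and they would be equal. It follows that two occurrences of $e_a$ in any word start more than $\ell$ apart. In particular, a word of length $100\ell$ contains at most $100$ of them.

The other $b$ pairs yield $2^b$ distinct words of one length, which is at most $\ell$. Pick one of them, $C_a$, uniformly at random and independently for each $a$. Put $Z_a=B_aC_a$ and $s_a=L_aZ_a$.

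If the words $s_a$ are not $\ell$-separated, then some $e_aC_a$ occurs in $f_c(0)$ with $c\neq a$, or occurs in $f_a(0)$ other than as a suffix. In the first case, once $C_c$ is given, there are at most $100$ possibilities for $C_a$. In the second case the occurrence ends more than $\ell$ letters before the end of $s_a$. So it lies within the last $100\ell$ letters of $L_aB_a$, and again there are at most $100$ possibilities for $C_a$. The probability of failure is thus at most $100n^2/2^b<1$.
\end{proof}

A \emph{view of $s_a$ with shift $\delta$}, where $|\delta|\leq\ell$, is any word $U$ that begins with the suffix of $s_a$ of length $100\ell+\delta$. For $40\ell\leq i\leq60\ell$, the suffix of $U$ starting at position $i$ then begins with $f_a(i-\delta)$.

We define five \emph{rules}. Each of them assigns a suffix $\lambda(U,U')$ of $U$ to any two words $U,U'$ of length at least $99\ell$. For $j\in\{0,1,2\}$, let $\mu_j(U)$ be the least suffix of $U$ that starts at a position $i$ with $|i-50\ell|\leq(2j+2)\ell$.
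\begin{itemize}
\item The first three rules are $\lambda(U,U')=\mu_j(U)$, for $j=0,1,2$.
\item The fourth rule runs through the suffixes of $U$ starting at $50\ell,50\ell+1,\ldots,58\ell$, and returns the first one that is smaller than $\mu_1(U')$.
\item The fifth rule does the same with the positions $50\ell,50\ell-1,\ldots,42\ell$.
\end{itemize}
The last two rules return $U$ if the search fails.

\begin{lemma}\label{l:rule}
For every $n\geq2$ there is an $n'$, independent of $\ell$, such that from any $n'$ words that are $\ell$-separated one can select $n$ words and a rule $\lambda$ with the following property. For each selected word $s_e$ and each shift $\delta'$, there is a total order $\prec$ on the other selected words such that
\[
\lambda(U_1,U')<\lambda(U_2,U')\iff s_a\prec s_c
\]
whenever $s_a,s_c,s_e$ are distinct selected words, $U_1$ and $U_2$ are views of $s_a$ and $s_c$ with arbitrary shifts, and $U'$ is a view of $s_e$ with shift $\delta'$.
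\end{lemma}

\begin{proof}
For $0\leq j\leq3$ put
\[
I_j=\{q:|q-50\ell|\leq(2j+1)\ell\},\qquad m_j(a)=\min_{q\in I_j}f_a(q).
\]
Let $j\leq2$ and let $U$ be a view of $s_a$. The range of $q$ searched by $\mu_j(U)$ contains $I_j$ and is contained in $I_{j+1}$. So $\mu_j(U)$ begins with a word $f_a(q)$ lying in the lexicographic interval
\[
D_j(a)=[m_{j+1}(a),m_j(a)],
\]
and this word depends only on $a$ and on the shift. If $n'$ is large enough, Ramsey's theorem gives $2n$ indices $a$ such that, for each $j\leq2$, their intervals $D_j(a)$ are either pairwise disjoint or pairwise intersecting.

If the intervals are disjoint for some $j$, take the rule $\mu_j$ and order the words $s_a$ according to their intervals.

Otherwise $m_{j+1}(a)\leq m_j(e)$ for all $j\leq 2$ and all distinct $a,e$ among these indices. The inequality is strict, because the words are $\ell$-separated. Let $U'$ be a view of $s_e$ with shift $\delta'$. Then $\mu_1(U')$ begins with a word $\xi=f_e(q')$ that depends only on $e$ and $\delta'$, and for all $a\neq e$ we have
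\[
m_3(a)<m_2(e)\leq\xi\leq m_1(e)<m_0(a).
\]
In particular, for every $a$ the minimum $m_3(a)$ is attained outside $I_0$. Select $n$ indices for which it is attained on the same side of $I_0$. Suppose that this is the right side, and take the fourth rule. The left side is handled in the same way by the fifth.

For a selected $a\neq e$, let $q(a)$ be the least $q>51\ell$ with $f_a(q)<\xi$. Then $q(a)\leq57\ell$. In a view $U$ of $s_a$ with shift $\delta$, the search starts at $q=50\ell-\delta$. This value lies in $I_0$, and $f_a>\xi$ throughout $I_0$. Hence $\lambda(U,U')$ begins with $f_a(q(a))$, whatever $\delta$ is. It remains to order the words $s_a$ according to $f_a(q(a))$.
\end{proof}

\section{The coloring}\label{s:color}

We number the sites $1,\ldots,7$ and divide them into \emph{classes} in two ways:
\[
\mathcal P^-=\{\{1,2,3\},\{4,5\},\{6,7\}\},\qquad
\mathcal P^+=\{\{1,2\},\{3,4\},\{5,6,7\}\}.
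\]
The first partition will be used on the left of the sites, and the second on the right. The \emph{reference site} of a class $B$ is $\nu(B)=5$ if $3\in B$, and $\nu(B)=3$ otherwise. In all cases $\nu(B)\notin B$.

A \emph{type} $\tau$ consists of one of the four maps $o$ of Lemma~\ref{l:origin}, two rules $\lambda^-$ and $\lambda^+$, a residue $\rho_0$ modulo $30$, and residues $\rho_1,\ldots,\rho_7$ modulo $10^4$. There are finitely many types. For each of them we define a function $\theta_\tau:\Sigma^+\to\mathbb R$.

Let $w$ be a word of length $N$. Let $\widehat w$ be the two-sided word of period $N$ whose letter at $i\in\ints$ is the letter of $w$ at position $o(w)+i$ modulo $N$. Put $T=N-o(w)$, so that $w=\widehat w[T,T+N)$.

A \emph{scale} is a number $\ell=2^j$ with $j\geq4$ and $j\equiv\rho_0\pmod{30}$. A \emph{frame} of scale $\ell$ is a tuple of integers $\mathbf t=(t_1,\ldots,t_7)$ such that
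\[
t_i\in\tfrac{\ell}{16}\,(\rho_i+10^4\ints),\qquad t_1\geq0,\qquad
t_1+1000\ell\leq t_2<t_3<\cdots<t_7\leq t_1+N/2 .
\]
Its \emph{windows} are the words
\begin{align*}
U_1^-&=\widehat w[t_1-100\ell,\,t_1-\ell/8), & U_1^+&=\widehat w[t_1+\ell/8,\,t_1+100\ell)^\sim,\\
U_i^-&=\widehat w[t_i-100\ell,\,t_i+\ell), & U_i^+&=\widehat w[t_i-\ell,\,t_i+100\ell)^\sim\qquad(2\leq i\leq7).
\end{align*}
Put $\kappa(\widehat w,\ell,\mathbf t)=1$ if, for both signs and every class $B=\{i_1<\cdots<i_b\}\in\mathcal P^\pm$,
\[
\lambda^\pm\bigl(U_{i_1}^\pm,U_{\nu(B)}^\pm\bigr)<\cdots<\lambda^\pm\bigl(U_{i_b}^\pm,U_{\nu(B)}^\pm\bigr),
\]
where the rules are applied with parameter $\ell$. Otherwise put $\kappa(\widehat w,\ell,\mathbf t)=0$.

Let $\Phi(z)=\min(1,\max(0,\frac12+50z))$. This function is $50$-Lipschitz. It equals $0$ for $z\leq-1/100$ and $1$ for $z\geq1/100$. Define
\begin{equation}\label{e:theta}
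\theta_\tau(w)=\sum_{\ell}\ \sum_{\mathbf t}\ \Phi\Bigl(\frac{T-t_1}{\ell}\Bigr)\,\kappa(\widehat w,\ell,\mathbf t),
\end{equation}
where $\ell$ runs over the scales and $\mathbf t$ over the frames of scale $\ell$. Frames exist only for $\ell\leq N/2000$, and only finitely many terms are non-zero.

Finally, let $R=10^6$ and fix an integer $M$ with $(1+1/R)^{M-1}>2$. If $g\in F\setminus\{1\}$ has core $w$, its color $\varphi(g)$ is the list of residues
\[
\lfloor\log_{1+1/R}|w|\rfloor \bmod M
\qquad\text{and}\qquad
\lfloor2^{17}\theta_\tau(w)\rfloor \bmod 2^{18}\quad\text{for all types }\tau .
\]
The identity gets a color of its own.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\psi(j)=j\cdot j!$ and $n_1=\psi(\psi(\psi(6)))$. Let $n_2$ be the number given by Lemma~\ref{l:rule} for $3n_1$ words, and let $m$ be the number given by Lemma~\ref{l:separate} for $n_2$ words. Put $n=2m+2n_2+21$ and $k=8n^2+12n$.

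Suppose that $k$ pairwise non-commuting elements form a $\varphi$-ultra monochromatic sequence. Lemma~\ref{l:align} gives $h\in F$ and $n$ aligned, pairwise non-commuting words, which we call \emph{blocks}, such that the elements $hWh^{-1}$ have one color as $W$ runs over the permuted products of the blocks. The core of $hWh^{-1}$ is a rotation of $W$.

If two blocks have lengths $p\leq q$, then $\lfloor\log_{1+1/R}q\rfloor$ and $\lfloor\log_{1+1/R}(p+q)\rfloor$ are congruent modulo $M$ and differ by less than $M$. So they are equal, and $p<q/R$. With $\varepsilon=10^{-5}$, it follows that
\begin{equation}\label{e:lacunary}
\text{the blocks shorter than a block $y$ have total length at most $\varepsilon|y|$.}
\end{equation}

\medskip\noindent\emph{Step 1: using the blocks.}
We go through the blocks in order of increasing length. They are divided into eight initial blocks, $2m$ \emph{short} blocks, one block $y$, $2n_2$ \emph{long} blocks, six blocks $Y_2,\ldots,Y_7$, and six final blocks.

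Split the initial blocks into four pairs. The two products of a pair are distinct words of equal length. So we can choose one product from each pair, and call them $G_0,G_1,H_0,H_1$, in such a way that $h^{-1}$ begins with none of $G_0,G_1,H_0^{-1},H_1^{-1}$. Put
\[
X=H_0G_0\,y\,H_1G_1,
\]
and let $\ell_0$ be the power of $2$ with $\ell_0/2<|X|\leq\ell_0$. By \eqref{e:lacunary}, we have $\ell_0\geq16$, the initial and short blocks have total length at most $\varepsilon\ell_0$, and the long blocks have length at least $101\ell_0$.

Apply Lemma~\ref{l:separate} and then Lemma~\ref{l:rule}, with $\ell=\ell_0$, to half of the short blocks and half of the long blocks. We obtain a rule $\lambda^-$ and $3n_1$ words, the \emph{left tails}, that satisfy the conclusion of Lemma~\ref{l:rule}. Do the same with the reversals of the remaining short and long blocks. This gives a rule $\lambda^+$ and $3n_1$ words, the \emph{right tails}, whose reversals satisfy that conclusion. The $6n_1$ tails form a condensation of the blocks. Divide the left tails into three \emph{pools} of size $n_1$, one for each class of $\mathcal P^-$. Divide the right tails likewise among the classes of $\mathcal P^+$.

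Let $\Gamma$ be the total length of all blocks except the six final ones. By \eqref{e:lacunary} and Lemma~\ref{l:sharp}, the final blocks have a permuted product $Y$ with $\sh(Y)\geq1000\,\Gamma$. Fix the map $o$ that Lemma~\ref{l:origin} provides for $Y$ and $\Gamma$.

\medskip\noindent\emph{Step 2: arrangements.}
An \emph{arrangement} is a choice of non-empty words $S_1,\ldots,S_7$ and $P_1,\ldots,P_7$ of the following kind. For each $B\in\mathcal P^-$, the words $S_i$ with $i\in B$ are products of tails from the pool of $B$, and together they use each tail of that pool exactly once. The words $P_i$ are formed in the same way from the pools of $\mathcal P^+$. Given an arrangement, put
\[
Q=P_1\;Y_2S_2P_2\;Y_3S_3P_3\,\cdots\,Y_7S_7P_7\;Y\,S_1,
\]
\[
W_0=G_0\,y\,H_1G_1\,Q\,H_0,\qquad W_1=G_1\,Q\,H_0G_0\,y\,H_1 .
\]
Both $W_0$ and $W_1$ are permuted products of the blocks. Let $w_0$ and $w_1$ be the cores of $hW_0h^{-1}$ and $hW_1h^{-1}$. By Lemma~\ref{l:core}, there is a factorization $X=X'X''X'''$, independent of the arrangement, such that $|X'|,|X'''|\leq\varepsilon\ell_0$ and
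\[
w_0=X''X'''QX',\qquad w_1=X'''QX'X''.
\]
Their common length $N$ does not depend on the arrangement, and $N\geq1000\,\Gamma$.

Both words have the form $\alpha Y\beta$ with $|\alpha|,|\beta|\leq\Gamma$. Hence $o$ marks the same position of $Y$ in both of them, for every arrangement. So $\widehat{w_0}=\widehat{w_1}$, and we denote this word by $\widehat w$. On the interval $[0,N)$ it consists of a fixed suffix of $Y$, then
\[
S_1XP_1\;Y_2S_2P_2\,\cdots\,Y_7S_7P_7,
\]
and then the rest of $Y$. The values $T_0$ and $T_1$ of $T$ for $w_0$ and $w_1$ are the coordinates at which this copy of $X''$ begins and ends.

For $2\leq i\leq7$, let $J_i$ be the coordinate at which $P_i$ begins. The sets $\{1,2,3\}$ and $\{1,\ldots,5\}$ are unions of classes of $\mathcal P^-$, and the sets $\{1,2\}$ and $\{1,\ldots,4\}$ are unions of classes of $\mathcal P^+$. Therefore \emph{$J_3$ and $J_5$ do not depend on the arrangement}.

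Define a tuple $\mathbf t^*$ as follows. For $i\geq2$, put $t_i^*=\ell_0\lfloor J_i/\ell_0\rfloor$. Let $t_1^*$ be a multiple of $\ell_0/16$ within distance $\ell_0/16$ of the midpoint of $X$. Its distance from each end of $X$ lies between $3\ell_0/16$ and $\ell_0$. Form the windows of $\mathbf t^*$ at scale $\ell_0$. For every $i$, the window $U_i^-$ is a view of the last tail of $S_i$, and $U_i^+$ is a view of the reversal of the first tail of $P_i$. At the reference sites $3$ and $5$, the shifts of these views do not depend on the arrangement.

\medskip\noindent\emph{Step 3: a cube of arrangements.}
Consider a class $B\in\mathcal P^-$. The site $\nu(B)$ belongs to another class, and the shift at that site is fixed. So by Lemma~\ref{l:rule}, each tail $s_e$ in the pool of that other class determines a total order on the pool of $B$. Whenever $S_{\nu(B)}$ ends with $s_e$, the comparisons for $B$ in the definition of $\kappa(\widehat w,\ell_0,\mathbf t^*)$ follow this order.

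Suppose that we have subsets of size $\psi(j)$ of the three left pools. We can cut each of them down to size $j$ so that all remaining choices of $s_e$ induce the same order on the subset belonging to $B$. Indeed, keep any $j$ tails for $B$, and note that they carry only $j!$ orders. Do this for each of the three classes in turn, and then do the same on the right. We are left with six tails in each pool, carrying a single order $\prec$. This order governs the comparisons for its class whenever the tail adjacent to the reference site is one of those retained.

For each class $B=\{i_1<\cdots<i_b\}$ of either partition, so that $b\in\{2,3\}$, choose $2b$ of its six retained tails and name them so that
\[
u_2\prec\cdots\prec u_b\prec v_1\prec\cdots\prec v_b\prec u_1 .
\]
Allot $u_j$ and $v_j$ to the site $i_j$. Of the $2^b$ sequences whose $j$th term is $u_j$ or $v_j$, only $(v_1,\ldots,v_b)$ is increasing. Let $Z_1$ be a product of all the other tails of the original pool, and let $Z_j$ be empty for $j\geq2$. We define two versions of each of the fourteen words of an arrangement:
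\[
\begin{array}{lll}
\text{if }B\in\mathcal P^-: & S_{i_j}=Z_ju_jv_j\ \text{ (version $0$)}, & S_{i_j}=Z_jv_ju_j\ \text{ (version $1$)};\\[2pt]
\text{if }B\in\mathcal P^+: & P_{i_j}=v_ju_jZ_j\ \text{ (version $0$)}, & P_{i_j}=u_jv_jZ_j\ \text{ (version $1$)}.
\end{array}
\]
This gives an arrangement for each $\omega\in\{0,1\}^{14}$, with associated words $w_0^\omega$, $w_1^\omega$ and $\widehat w^{\,\omega}$. The two versions of a word have equal length. Hence $T_0$, $T_1$, the $J_i$, and the intervals $E_i^-,E_i^+\subseteq[0,N)$ occupied by $S_i,P_i$ do not depend on $\omega$. We may therefore use one tuple $\mathbf t^*$ for all $\omega$. Changing the version of one word changes $\widehat w^{\,\omega}$ only on the corresponding interval and its translates by multiples of $N$. By construction,
\begin{equation}\label{e:vertex}
\kappa(\widehat w^{\,\omega},\ell_0,\mathbf t^*)=1\iff\omega=(0,\ldots,0).
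\end{equation}

Let $\tau$ be the type consisting of $o$, $\lambda^-$, $\lambda^+$ and the residues $\rho_0\equiv\log_2\ell_0$ and $\rho_i\equiv16t_i^*/\ell_0$. Then $\ell_0$ is a scale. By \eqref{e:lacunary} and the bound $N\geq1000\,\Gamma$, the tuple $\mathbf t^*$ is a frame of that scale.

\medskip\noindent\emph{Step 4: the alternating sum.}
Write $|\omega|$ for the number of ones in $\omega$, and put
\[
D=\sum_{\omega}(-1)^{|\omega|}\bigl(\theta_\tau(w_1^\omega)-\theta_\tau(w_0^\omega)\bigr).
\]
The $2^{15}$ words in this sum are cores of elements of one color. Their values under $\theta_\tau$ therefore lie, modulo $2$, in one interval of length $2^{-17}$. Hence
\begin{equation}\label{e:even}
D\text{ is within }2^{14}\cdot2^{-17}=1/8\text{ of an even integer.}
\end{equation}
On the other hand, all these words have the same frames. So \eqref{e:theta} gives
\[
D=\sum_\ell\sum_{\mathbf t}A(\ell,\mathbf t)\,\Delta(\ell,\mathbf t),
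\]
where
\[
A(\ell,\mathbf t)=\Phi\Bigl(\frac{T_1-t_1}{\ell}\Bigr)-\Phi\Bigl(\frac{T_0-t_1}{\ell}\Bigr),\qquad
\Delta(\ell,\mathbf t)=\sum_\omega(-1)^{|\omega|}\kappa(\widehat w^{\,\omega},\ell,\mathbf t).
\]
Call a frame \emph{active} if both $A$ and $\Delta$ are non-zero on it. An active frame satisfies
\begin{equation}\label{e:near}
T_0-\ell/100\leq t_1\leq T_1+\ell/100 .
\end{equation}

\begin{claim}
If $\mathbf t$ is an active frame of scale $\ell$, then $200\ell\geq|X|$, and $|t_i-J_i|\leq100\ell$ for $2\leq i\leq7$.
\end{claim}

To prove the claim, consider the sets of positions read by the windows:
\[
\Lambda_1=[t_1-100\ell,\,t_1-\ell/8)\cup[t_1+\ell/8,\,t_1+100\ell),\qquad
\Lambda_i=[t_i-100\ell,\,t_i+100\ell)\quad(i\geq2).
\]
Each of them has diameter at most $200\ell$. None contains a point at distance less than $\ell/8$ from $t_1$. Put $E_j=E_j^-\cup E_j^+$.

By \eqref{e:near} and the bound $\ell\leq N/2000$, all the $\Lambda_i$ lie within $3N/5$ of $T_0$. All the $E_j$ lie within $\Gamma\leq N/1000$ of $T_0$. So no $\Lambda_i$ meets a translate of an $E_j$ by a non-zero multiple of $N$. It follows that each of the fourteen intervals $E_j^\pm$ meets some $\Lambda_i$. Otherwise $\kappa$ would not depend on the corresponding coordinate of $\omega$, and $\Delta$ would vanish.

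Next, no $\Lambda_i$ meets both $E_{j'}$ and $E_j$ with $j'<j$. Indeed, $E_j$ lies at distance at least $|Y_j|$ from $T_0$. By \eqref{e:lacunary}, both $E_{j'}$ and the copy of $X$ lie within $\varepsilon|Y_j|$ of $T_0$. If $\Lambda_i$ met both sets, we would have $200\ell\geq(1-\varepsilon)|Y_j|$, and so $\varepsilon|Y_j|\leq\ell/400$. By \eqref{e:near}, all of $E_{j'}$ would then lie within $\ell/50$ of $t_1$, where $\Lambda_i$ has no points.

There are seven sets $\Lambda_i$ and seven sets $E_j$. Hence each $E_j$ meets exactly one $\Lambda_i$, different $j$ give different $i$, and this $\Lambda_i$ meets both $E_j^-$ and $E_j^+$. For $i\geq2$, the set $\Lambda_i$ begins at or after $t_1+900\ell>T_0$, so it misses $E_1^-$. Thus $\Lambda_1$ meets $E_1^-$ and $E_1^+$. These intervals are separated by $X$, which gives $200\ell\geq|X|$.

Each of the remaining intervals $\Lambda_2,\ldots,\Lambda_7$ now contains exactly one of the points $J_2<\cdots<J_7$, and they contain different ones. These intervals have equal lengths and increasing centers, so $J_i\in\Lambda_i$. This proves the claim.

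\medskip
The scales have the form $\ell=2^{30p}\ell_0$ with $p\in\ints$. If $p<0$, then $200\ell<|X|$, and there is no active frame. If $p\geq0$, then \eqref{e:near} and the claim confine each $t_i$ to an interval of length at most $200\ell$. The permitted values of $t_i$ are $625\ell$ apart, so there is at most one active frame of scale $\ell$.

For $p=0$ this frame is $\mathbf t^*$. Indeed, $t_1^*-T_0$ and $T_1-t_1^*$ are both at least $(3/16-\varepsilon)\ell_0$, so $A(\ell_0,\mathbf t^*)=1$. Moreover $\Delta(\ell_0,\mathbf t^*)=1$ by \eqref{e:vertex}. For $p\geq1$ we have $|A|\leq50|X|/\ell\leq50\cdot2^{-30p}$ and $|\Delta|\leq2^{14}$. Therefore
\[
|D-1|\leq50\cdot2^{14}\sum_{p\geq1}2^{-30p}<\frac1{100}.
\]
This contradicts \eqref{e:even} and completes the proof.
\end{proof}

\end{document}
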